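\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{{\mathbb C}}
\newcommand\frb{{\mathfrak b}}
\newcommand\frg{{\mathfrak g}}
\newcommand\nilm{\Gamma\backslash G}
\newcommand\db{{\bar{\partial}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[]{On the structure of astheno-K\"ahler nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latorre and Ugarte showed that a complex nilmanifold of complex dimension $4$
carrying an astheno-K\"ahler metric, invariant or not, is at most $2$-step, has
first Betti number at least $6$, and has a complex structure of special type.
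We give a short proof of this theorem which needs no classification of complex
structures and no case analysis. It consists of a Hodge index lemma and one
induction, and it works in every complex dimension $n\geq 3$, with the bound
$b_1\geq 2n-2$. This answers a question of the same authors. As an application,
every astheno-K\"ahler nilmanifold carries an invariant astheno-K\"ahler metric.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}\label{intro}

\noindent
Nilmanifolds are a standard testing ground for special Hermitian metrics, since
much of their geometry can be read from a Lie algebra. This note concerns the
restrictions that an astheno-K\"ahler metric imposes on a \emph{complex
nilmanifold} $X=(M,J)$. Here $M=\nilm$ is the quotient of a connected, simply
connected nilpotent Lie group by a lattice, and $J$ is induced by a
left-invariant complex structure on $G$.

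A Hermitian metric on an $n$-dimensional complex manifold is
\emph{astheno-K\"ahler} (AK for short) when its fundamental form $F$ satisfies
$\partial\db F^{n-2}=0$. The notion is due to Jost and Yau \cite{JY}, who
observed that on a compact AK manifold all holomorphic $1$-forms are closed.
Chiose and R\u{a}sdeaconu \cite{CR} found a further restriction: the Aeppli and
Bott-Chern numbers satisfy $h^{0,1}_A\leq h^{0,1}_{BC}+1$.

For $n=3$ the AK condition is the pluriclosed condition, and the nilmanifolds
with invariant metrics of this kind were described by Fino, Parton and Salamon
\cite{FPS}. Examples in higher dimensions appear in \cite{FT,CR,LU}. The complex
structures in these examples are \emph{of special type}, in the language of
Sferruzza and Tomassini \cite{ST}. This means that there is an invariant
$(1,0)$-coframe $\{\omega^k\}_{k=1}^n$ with
\begin{equation}\label{special}
d\omega^1=\cdots=d\omega^{n-1}=0,\qquad
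d\omega^n=\sum_{1\leq j<k<n}A_{jk}\,\omega^{jk}
+\sum_{1\leq j,k<n}B_{jk}\,\omega^{j\bar k},
\end{equation}
where $A_{jk},B_{jk}\in\C$, $\omega^{jk}=\omega^j\wedge\omega^k$ and
$\omega^{j\bar k}=\omega^j\wedge\bar\omega^k$.

Latorre and Ugarte \cite[Theorem 3.8]{LU} proved that for $n=4$ the existence of
any AK metric forces \eqref{special}, so that $b_1(M)\geq6$ and $M$ is at most
$2$-step. Their proof relies on the classification of complex structures on
$6$-dimensional nilpotent Lie algebras \cite{COUV}, on that of the pluriclosed
ones among them, and on that of strongly non-nilpotent complex structures in
dimension $8$ \cite{LUV}. An obstruction from \cite{ST} is tested on each family
and on the central extensions of the surviving $6$-dimensional cases. They ask
whether AK nilmanifolds of any dimension are at most $2$-step
\cite[Remark-Question 3.9]{LU}.

We prove their theorem directly, and for all $n\geq 3$
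(Theorem~\ref{main}). In place of the classifications we use one textbook fact
from analysis, the Fredholm alternative for the complex Laplacian on functions.

\vskip.1cm

In Section~\ref{sec:index} we prove a Hodge index lemma, and deduce that the
closed invariant $(1,0)$-forms have codimension at most one among the
$\partial\db$-closed ones. The ideas in that section are not new. The lemma is
the classical argument for compact complex surfaces \cite[Chapter IV]{BHPV},
which adapts to AK metrics (compare Ross and Toma \cite[Example 5.10]{RT}). The
codimension bound is the inequality of \cite{CR} for invariant forms, obtained
by the method of \cite[Section 4]{CR}. We include the proofs.

Section~\ref{sec:structure} contains the new step, Proposition~\ref{key}: on an
AK nilmanifold, \emph{every} invariant $(1,0)$-form is $\partial\db$-closed. The
closest earlier argument is an induction in \cite[Section 3.3]{CR}, which shows
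that a nilmanifold with nilpotent complex structure and
$h^{0,1}_A=h^{0,1}_{BC}$ is a torus. Our induction involves only the operator
$\partial$, so it needs no hypothesis on $J$, and a second use of the index
lemma lets it continue past a non-closed form. The theorem then follows at once.
We finish with an application to invariant metrics.

\section{An index obstruction to astheno-K\"ahler metrics}\label{sec:index}

\noindent
Throughout, $X=(\nilm,J)$ is a complex nilmanifold of complex dimension
$n\geq3$, $\frg$ is the Lie algebra of $G$, and $F$ is an AK metric on $X$,
\emph{not assumed to be invariant}. A form on $X$ is \emph{invariant} if it is
induced by a left-invariant form on $G$, and $\Lambda^{p,q}$ denotes the space
of invariant $(p,q)$-forms.

Two integrations by parts give, for every smooth $(1,1)$-form $\varphi$,
\begin{equation}\label{stokes}
\int_X\partial\db\varphi\wedge F^{n-2}
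=\int_X\varphi\wedge\partial\db F^{n-2}=0.
\end{equation}
On smooth complex $2$-forms we consider the Hermitian form
\[
Q(\beta,\gamma)=\int_X\beta\wedge\bar\gamma\wedge F^{n-2}.
\]
At a point, write $F=i\sum\theta^{j\bar j}$ in a unitary coframe. For
$\sigma=\sum_{j<k}s_{jk}\theta^{jk}$ and $\beta=\sum b_{jk}\theta^{j\bar k}$,
set $\tr\beta=\sum b_{jj}$. Then
\[
\sigma\wedge\bar\sigma\wedge F^{n-2}=\frac{\sum|s_{jk}|^2}{n(n-1)}\,F^n,
\qquad
\beta\wedge\bar\beta\wedge F^{n-2}
=\frac{|\tr\beta|^2-\sum|b_{jk}|^2}{n(n-1)}\,F^n.
\]
Hence \emph{$Q$ is positive definite on $(2,0)$-forms and negative definite on
trace-free $(1,1)$-forms}.

The complex Laplacian $Lf=\tr(\partial\db f)$ is a real elliptic operator with
no term of order zero. As $X$ is compact and connected, the maximum principle
shows that its kernel consists of the constants. Its index is zero, because its
principal symbol is a constant multiple of that of the Laplace-Beltrami
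operator. Hence \emph{the image of $L$ has codimension one in $C^\infty(X,\C)$}
(see \cite{Gau} or \cite[Section 7.2]{LT}).

\begin{lemma}\label{index}
Let $E\subset\Lambda^{1,1}$ be a complex subspace of closed forms such that
$Q(\beta,\beta)\geq0$ for all $\beta\in E$. Then $\dim E\leq1$.
\end{lemma}

\begin{proof}
It suffices to show that the trace maps $E$ injectively into the cokernel
of~$L$. So let $\beta\in E$ satisfy $\tr\beta=Lf$. Then
$\gamma=\beta-\partial\db f$ is trace-free. For any closed $(1,1)$-form $\delta$
we have $\partial\db f\wedge\bar\delta=\partial\db(f\bar\delta)$, so
$Q(\partial\db f,\delta)=0$ by \eqref{stokes}. Taking $\delta=\gamma$ and
$\delta=\beta$, we get $Q(\gamma,\gamma)=Q(\beta,\beta)\geq0$. Therefore
$\gamma=0$, that is, $\beta=\partial\db f$.

Let $u$ be the real or the imaginary part of $f$. Then $i\partial\db u$ is the
real or the imaginary part of $i\beta$, so it is invariant. It is semipositive
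at a minimum of $u$ and seminegative at a maximum, so by invariance it is zero.
Thus $\beta=0$.
\end{proof}

We apply the lemma to the spaces
\[
V=\{\alpha\in\Lambda^{1,0}\mid d\alpha=0\}
\ \subset\
W=\{\alpha\in\Lambda^{1,0}\mid \partial\db\alpha=0\}.
\]

\begin{lemma}[cf. \cite{JY,CR}]\label{codim}
For every $\eta\in W$, the form $\db\eta$ is closed and
$Q(\db\eta,\db\eta)\geq0$. Moreover, $\dim W/V\leq1$.
\end{lemma}

\begin{proof}
For $\eta\in W$ we have $d\db\eta=\partial\db\eta=0$ and
$\partial\db(\eta\wedge\bar\eta)
=\db\eta\wedge\partial\bar\eta-\partial\eta\wedge\db\bar\eta$.
So \eqref{stokes} gives
\[
Q(\db\eta,\db\eta)=Q(\partial\eta,\partial\eta)\geq0.
\]
This equality also shows that $\db\eta=0$ implies $\partial\eta=0$. Hence
$W/V\cong\db W$, and Lemma~\ref{index} applies to $E=\db W$.
\end{proof}

\section{The structure of AK nilmanifolds in any dimension}\label{sec:structure}

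\noindent
We now bring in the nilpotency of $\frg$. Since $J$ is integrable, the vectors
of type $(1,0)$ form a subalgebra of $\frg_\C$, which is therefore nilpotent.
Its dual is $\Lambda^{1,0}$, and $\partial\alpha(Y,Z)=-\alpha([Y,Z])$ for $Y,Z$
in this subalgebra. Dualizing a basis adapted to its descending central series,
we obtain a basis $\{\alpha^k\}_{k=1}^n$ of $\Lambda^{1,0}$ such that
\begin{equation}\label{triangular}
\partial\alpha^k\in\textstyle\bigwedge^2\langle\alpha^1,\ldots,\alpha^{k-1}\rangle,
\qquad 1\leq k\leq n.
\end{equation}

\begin{proposition}\label{key}
On an AK nilmanifold, $W=\Lambda^{1,0}$.
\end{proposition}

\begin{proof}
By \eqref{triangular} and induction on $k$, it is enough to prove that if
$\alpha\in\Lambda^{1,0}$ satisfies $\partial\alpha\in\bigwedge^2W$, then
$\alpha\in W$.

By Lemma~\ref{codim} we can write $W=V+\C\eta$, where $\eta$ may be zero. Then
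$\partial\alpha=\eta\wedge\tau+\sigma$ with $\tau\in V$ and
$\sigma\in\bigwedge^2V$. Since $\tau$ and $\sigma$ are closed,
\begin{equation}\label{ddbar}
\partial\db\alpha=-\db\partial\alpha=-\db\eta\wedge\tau.
\end{equation}
If $\tau=0$ we are done. Otherwise $\nu=\tau\wedge\bar\tau$ is a non-zero closed
invariant $(1,1)$-form, and $\bar\nu=-\nu$. By \eqref{ddbar},
\[
\partial\db(\alpha\wedge\bar\tau)=\partial\db\alpha\wedge\bar\tau
=\db\eta\wedge\bar\nu,
\]
so $Q(\db\eta,\nu)=0$ by \eqref{stokes}. Also $Q(\nu,\nu)=0$, because
$\nu\wedge\nu=0$, and $Q(\db\eta,\db\eta)\geq0$ by Lemma~\ref{codim}. Hence $Q$
is positive semidefinite on the span of the closed forms $\db\eta$ and $\nu$.
By Lemma~\ref{index}, $\db\eta$ is a multiple of $\nu=\tau\wedge\bar\tau$. Thus
$\db\eta\wedge\tau=0$, and \eqref{ddbar} gives $\alpha\in W$.
\end{proof}

The case $n=4$ of the following result is \cite[Theorem 3.8]{LU}.

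\begin{theorem}\label{main}
Let $X=(M,J)$ be a complex nilmanifold of complex dimension $n\geq3$ which
admits an AK metric, invariant or not. Then $X$ has an invariant $(1,0)$-coframe
satisfying \eqref{special}, its Lie algebra $\frg$ is at most $2$-step, and
$b_1(M)\geq2n-2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{codim} and Proposition~\ref{key}, there is a basis
$\{\omega^k\}_{k=1}^n$ of $\Lambda^{1,0}$ with
$d\omega^1=\cdots=d\omega^{n-1}=0$. The real and imaginary parts of these closed
forms are pointwise linearly independent, whereas a real exact $1$-form on a
compact manifold has a zero. Hence $b_1(M)\geq2n-2$.

The common kernel $\frb\subset\frg$ of $\omega^1,\ldots,\omega^{n-1}$ is a
$J$-invariant real plane containing $[\frg,\frg]$. In particular it is an ideal.
Since $\frg$ is nilpotent, $[\frb,\frg]\subsetneq\frb$ and $\frb$ contains a
central vector $z\neq0$. Thus $\frb=\langle z,Jz\rangle$, and the integrability
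condition
\[
[z,x]+J[Jz,x]+J[z,Jx]-[Jz,Jx]=0,\qquad x\in\frg,
\]
reduces to $J[Jz,x]=[Jz,Jx]$. So $[\frb,\frg]=[Jz,\frg]$ is a proper
$J$-invariant subspace of the plane $\frb$, and therefore it is zero.

We conclude that $\frb$ is central, so $\frg$ is at most $2$-step. Moreover, the
contraction of $d\omega^n$ with any vector of $\frb$ vanishes, so $d\omega^n$
involves neither $\omega^n$ nor $\bar\omega^n$. It has no $(0,2)$-component
because $J$ is integrable. This is \eqref{special}.
\end{proof}

\subsection{An application to invariant metrics}

For $n\geq4$ the AK condition is not linear in $F$, so averaging an AK metric
over $X$ need not produce an AK metric. Theorem~\ref{main} allows us instead to
freeze the metric at a suitable point.

\begin{corollary}\label{invariant}
A complex nilmanifold with an AK metric also has an invariant AK metric.
\end{corollary}

\begin{proof}
Take a coframe as in \eqref{special}. If $j<n$ or $k<n$, then $\omega^{j\bar k}$
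is the product of a closed form and a $\partial\db$-closed form, so it is
$\partial\db$-closed. Hence $\partial\db\Lambda^{1,1}$ is spanned by the real
form $\Phi=\partial\db\omega^{n\bar n}$. By \eqref{stokes}, the real top-degree
form $\Phi\wedge F^{n-2}$ has integral zero, so it vanishes at some point $p$.

Let $F_0$ be the invariant Hermitian metric that agrees with $F$ at $p$. By
invariance, $\Phi\wedge F_0^{n-2}=0$ everywhere. Thus, for all
$\varphi\in\Lambda^{1,1}$,
\[
\int_X\varphi\wedge\partial\db F_0^{n-2}
=\int_X\partial\db\varphi\wedge F_0^{n-2}=0.
\]
This pairing between $\Lambda^{1,1}$ and $\Lambda^{n-1,n-1}$ is non-degenerate,
so $\partial\db F_0^{n-2}=0$.
\end{proof}

In particular, the criterion in \cite[Theorem 5.11]{LU} for the existence of an
invariant AK metric in complex dimension $4$ is also a criterion for the
existence of an arbitrary one.

\end{document}
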